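\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\col}{Col}
\newcommand{\s}{\subseteq}
\newcommand{\po}{\mathbb P}
\newcommand{\cm}{\mathcal M}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\fsp}[2]{{}^{#1}{#2}}

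\title{On strong chains at successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Koszmider, ${}^{\omega_1}\omega_1$ can contain a chain of length $\omega_2$ increasing modulo finite. Shelah asked whether ${}^{\theta^+}\theta^+$ can contain a chain of length $\theta^{++}$ increasing modulo $[\theta^+]^{<\theta}$. We answer this for singular $\theta$. In ZFC, such a chain of any regular length $\lambda>\theta^+$, whether of functions or of sets, gives a scale of length $\lambda$ at $\theta$. Thus chains at $\aleph_{\omega+1}$ are shorter than $\aleph_{\omega_4}$, and the analogue of Koszmider's theorem requires large cardinals. From a supercompact cardinal we obtain a model with a chain of length $\aleph_{\omega+2}$ at $\aleph_{\omega+1}$.
\end{abstract}
\maketitle

\section{Introduction}
In this paper $\theta<\kappa$ are infinite cardinals and $\lambda$ is an uncountable regular cardinal.

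We are concerned with two orderings of $\fsp\kappa\kappa$ modulo the ideal $[\kappa]^{<\theta}$. In the notation of \cite{inamdar}, they are given by
\begin{align*}
f\ll_\theta g&\iff |\{\xi\mid f(\xi)\geq g(\xi)\}|<\theta,\\
f<_\theta g&\iff |\{\xi\mid f(\xi)> g(\xi)\}|<\theta\ \text{ and }\ |\{\xi\mid f(\xi)< g(\xi)\}|=\kappa.
\end{align*}
A \emph{chain} is a well-ordered increasing sequence. Every $\ll_\theta$-chain is a $<_\theta$-chain. So is the sequence of characteristic functions of a \emph{strong chain of sets}, that is, of sets $X_\alpha\s\kappa$ with $|X_\alpha\setminus X_\beta|<\theta$ and $|X_\beta\setminus X_\alpha|=\kappa$ for $\alpha<\beta$.

Baumgartner \cite{baumgartner} showed that over a model of GCH one can add, without collapsing cardinals, arbitrarily many sets in $[\kappa]^\kappa$ with pairwise finite intersections. This works for every $\kappa$. Chains are more delicate. The constant functions form a chain of length $\kappa$, and Hajnal and Szentmikl\'ossy asked whether length $\kappa^+$ is possible for $(\theta,\kappa)=(\aleph_0,\aleph_1)$. Inamdar posed the general problem.

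\begin{question}[{\cite[Question 1.7]{inamdar}}]\label{general}
How long can a chain in $(\fsp\kappa\kappa,\ll_\theta)$ be?
\end{question}

Koszmider settled the original case, first for sets and then for functions.

\begin{theorem}[\cite{koszmidersets,koszmiderfunctions}]
Consistently, $(\fsp{\omega_1}{\omega_1},\ll_{\aleph_0})$ has a chain of length $\omega_2$.
\end{theorem}

When there is a cardinal between $\theta$ and $\kappa$, ZFC imposes restrictions. The following is due to Shelah for $\ll_\theta$ and to Inamdar for $<_\theta$.

\begin{theorem}[\cite{shelah,inamdar}]\label{gaptwo}
If $\kappa=\theta^{++}$, then $(\fsp\kappa\kappa,<_\theta)$ has no chain of length $\kappa^+$.
\end{theorem}

Both papers treat many larger values of $\kappa$ as well. For $\kappa=\theta^+$, however, the restrictions in \cite{inamdar} assume a partition relation in the style of Chang's Conjecture. Shelah singled out this case.

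\begin{question}[{\cite[Problem 3]{shelah}}]\label{shelahproblem}
Can $(\fsp{\theta^+}{\theta^+},\ll_\theta)$ have a chain of length $\theta^{++}$?
\end{question}

One might expect the position of $\kappa$ relative to $\theta^+$ to be the only dividing line. Our main theorem shows that there is a second one. For singular $\theta$, the length of chains at $\theta^+$ is controlled by PCF theory.

\begin{thma}
Let $\theta$ be singular and let $\lambda>\theta^+$ be regular. If $(\fsp{\theta^+}{\theta^+},<_\theta)$ has a chain of length $\lambda$, then $\theta$ carries a scale of length $\lambda$. Consequently:
\begin{enumerate}
\item every chain in $(\fsp{\theta^+}{\theta^+},<_\theta)$ has cardinality at most $\pp(\theta)$;
\item every chain in $(\fsp{\aleph_{\omega+1}}{\aleph_{\omega+1}},<_{\aleph_\omega})$ is shorter than $\aleph_{\omega_4}$.
\end{enumerate}
\end{thma}

The theorem applies in particular to chains of sets, and it assumes nothing about cardinal arithmetic. By Baumgartner's theorem, no such bound holds for almost disjoint families. Nor does one hold with $\theta$ as the domain: any chain in $\fsp\omega\omega$ modulo finite can be stretched to a chain in $\fsp{\aleph_\omega}{\omega}$ modulo $[\aleph_\omega]^{<\aleph_\omega}$.

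By Theorem A, a positive answer to Question~\ref{shelahproblem} at a singular cardinal needs large cardinals. We show that they suffice.

\begin{thmb}
If there is a supercompact cardinal, then in some generic extension $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and $(\fsp{\aleph_{\omega+1}}{\aleph_{\omega+1}},\ll_{\aleph_\omega})$ has a chain of length $\aleph_{\omega+2}$.
\end{thmb}

In this model the bound of Theorem A(i) is attained. We also obtain chains of length $\theta^{++}$ for singular $\theta$ of uncountable cofinality.

Recall that \emph{Shelah's Strong Hypothesis} (SSH) asserts that $\pp(\theta)=\theta^+$ for all singular $\theta$. By the Covering Lemma, it holds if $0^\sharp$ does not exist. We can now list exactly the pairs $(\theta,\kappa)$ at which Koszmider's theorem has an analogue in the absence of large cardinals.

\begin{thmc}
Let $\theta<\kappa$ be infinite cardinals.
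\begin{enumerate}
\item Assume SSH. If $(\fsp\kappa\kappa,<_\theta)$ has a chain of length $\kappa^+$, then $\theta$ is regular and $\kappa=\theta^+$.
\item Assume $V=L$. Some cofinality-preserving forcing adds a chain of length $\kappa^+$ to $(\fsp\kappa\kappa,\ll_\theta)$ if and only if $\theta$ is regular and $\kappa=\theta^+$.
\end{enumerate}
\end{thmc}

Let us indicate what is new in the proof of Theorem A. To prove Theorem~\ref{gaptwo}, one finds $\theta^+$ many functions which increase \emph{everywhere} on a set of size $\theta$, and then counts. When $\kappa=\theta^+$, this can be arranged for only $\theta$ many functions. The counting must then take place on a set of size less than $\theta$, and the ordering ignores such sets. We therefore consider $\theta^+$ many small sets at once, and record on how large a part of each the functions move. This produces a new chain, which increases modulo the bounded subsets of $\cf(\theta)$. Counting shows that the new chain does not stabilise, and taking least new elements turns it into a scale.

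We do not settle Shelah's conjecture on the domain $\theta^{++}$ (see \cite[Conjecture~1.8]{inamdar}), nor whether SSH can be dropped from Theorem C(i) when $\theta^+<\kappa$. We also leave open the exact consistency strength in Theorem B.

The paper is arranged as follows. Section~\ref{sectionprep} contains the counting argument and the construction of scales. Theorems A and C(i) are proved in Section~\ref{sectionweak}. The forcing constructions, and with them Theorems B and C(ii), occupy Section~\ref{sectionstrong}.

\section{Preparatory lemmata}\label{sectionprep}
Let $I$ be an unbounded subset of a regular cardinal $\sigma$. For ordinal-valued functions on $I$, the relations $\leq^*$, $<^*$ and $=^*$ mean that $\leq$, $<$ and $=$ hold at all sufficiently large $i\in I$. For $A\s\sigma\times T$, let $A(i):=\{t\mid (i,t)\in A\}$. We write $A\s^*B$ if $A(i)\s B(i)$ for all sufficiently large $i<\sigma$, and $A=^*B$ if $A\s^*B\s^*A$.

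A singular cardinal $\theta$ \emph{carries a scale of length $\lambda$} if there is an increasing sequence $\seq{\lambda_i\mid i<\cf(\theta)}$ of regular cardinals, cofinal in $\theta$, such that $(\prod_i\lambda_i,<^*)$ has a cofinal chain of length $\lambda$. In that case $\lambda\leq\pp(\theta)$, by the definition of $\pp(\theta)$. For background see \cite{abrahammagidor,shelah94}.

\subsection{Convexity and crossings}
An equivalence relation on $\lambda$ is \emph{convex} if its classes are intervals. The use of such relations comes from \cite{shelah}, and the next lemma is part of \cite[Lemma 2.5]{inamdar}.

\begin{lemma}\label{convex}
For any convex equivalence relation on $\lambda$, either some class is a final segment of $\lambda$, or there is a club of pairwise inequivalent ordinals.
\end{lemma}
\begin{proof}
If all classes are bounded, take the club of those $\delta$ such that the class of each $\alpha<\delta$ is contained in $\delta$.
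\end{proof}

For the rest of this subsection, let $\seq{f_\alpha\mid\alpha<\lambda}$ be a chain in $(\fsp\kappa\kappa,<_\theta)$.

\begin{definition}
For $\alpha,\beta<\lambda$ and $Q\s\kappa\times\kappa$, let
\begin{align*}
E(\alpha,\beta)&:=\{\xi<\kappa\mid f_\alpha(\xi)>f_\beta(\xi)\},\\
J_Q(\alpha,\beta)&:=\{\xi<\kappa\mid \exists\zeta\,[(\xi,\zeta)\in Q\ \&\ f_\alpha(\xi)\leq\zeta<f_\beta(\xi)]\}.
\end{align*}
\end{definition}

So $J_Q(\alpha,\beta)\s\dom(Q)$ is the set of coordinates at which we cross $Q$ in going from $f_\alpha$ to $f_\beta$. If $\alpha\leq\beta$, then $|E(\alpha,\beta)|<\theta$.

\begin{lemma}\label{crossing}
Let $Q\s\kappa\times\kappa$.
\begin{enumerate}
\item $J_Q(\alpha',\beta')\s J_Q(\alpha,\beta)\cup E(\alpha,\alpha')\cup E(\beta',\beta)$.
\item $J_Q(\alpha,\gamma)\s J_Q(\alpha,\beta)\cup J_Q(\beta,\gamma)$.
\item Let $\Gamma$ be a set of ordinals, and suppose that $J_Q(\alpha_\nu,\beta_\nu)\neq\emptyset$ for all $\nu\in\Gamma$. If $E(\beta_\nu,\alpha_{\nu'})\cap\dom(Q)=\emptyset$ for all $\nu<\nu'$ in $\Gamma$, then $|\Gamma|\leq|Q|$.
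\end{enumerate}
\end{lemma}
\begin{proof}
Clauses (i) and (ii) are immediate. For (iii), choose for each $\nu$ a pair $(\xi,\zeta)\in Q$ with $f_{\alpha_\nu}(\xi)\leq\zeta<f_{\beta_\nu}(\xi)$. If $\nu<\nu'$ received the same pair, we would have $\zeta<f_{\beta_\nu}(\xi)\leq f_{\alpha_{\nu'}}(\xi)\leq\zeta$.
\end{proof}

\subsection{From sets to scales}

\begin{lemma}\label{scalelemma}
Let $\theta$ be singular, $\sigma:=\cf(\theta)$, $\lambda>\theta^+$ regular, and $|T|\leq\theta^+$. Suppose that $\seq{A_\alpha\mid\alpha<\lambda}$ is a sequence of subsets of $\sigma\times T$ such that
\begin{enumerate}
\item $A_\alpha\s^*A_\beta$ for all $\alpha<\beta$;
\item for every $\alpha$ there is a $\beta$ with $A_\beta\not\s^*A_\alpha$;
\item every club of $\lambda$ contains an increasing sequence $\seq{\delta_\nu\mid\nu\leq\theta}$ such that $A_{\delta_\nu}\s A_{\delta_{\nu'}}$ for all $\nu<\nu'\leq\theta$.
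\end{enumerate}
Then $\theta$ carries a scale of length $\lambda$.
\end{lemma}
\begin{proof}
We may take $T=\theta^+$. For $\alpha,\beta<\lambda$ and $i<\sigma$, let
$$h_{\alpha,\beta}(i):=\min\bigl((A_\beta(i)\setminus A_\alpha(i))\cup\{\theta^+\}\bigr).$$
By (i), with respect to $\leq^*$ these functions are non-decreasing in $\alpha$ and non-increasing in $\beta$. We say that a $\lambda$-sequence \emph{stabilises} if it is eventually constant modulo $=^*$.

\begin{claim}
For every $\alpha$, the sequence $\seq{h_{\alpha,\beta}\mid\beta<\lambda}$ stabilises.
\end{claim}
\begin{proof}
Otherwise Lemma~\ref{convex} gives a club on which its terms are pairwise different modulo $=^*$. Take $\seq{\delta_\nu\mid\nu\leq\theta}$ in this club as in (iii). For each $i$, the ordinal $h_{\alpha,\delta_\nu}(i)$ is non-increasing in $\nu$, so it changes only finitely often. As $\sigma<\theta$, we get $h_{\alpha,\delta_\nu}=h_{\alpha,\delta_{\nu+1}}$ for some $\nu$, a contradiction.
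\end{proof}

Choose $c(\alpha)>\alpha$ such that $h_{\alpha,\beta}=^*h_{\alpha,c(\alpha)}$ for all $\beta\geq c(\alpha)$, and put $H_\alpha:=h_{\alpha,c(\alpha)}$. Then $H_\alpha\leq^*H_{\alpha'}$ for $\alpha<\alpha'$. By (i) and (ii), $H_\alpha(i)<\theta^+$ for unboundedly many $i$. For such an $i$, the set $A_{c(\alpha)}(i)$ contains $H_\alpha(i)$ and does not contain $H_{c(\alpha)}(i)$. Hence
\begin{equation}\label{strict}
H_\alpha(i)<H_{c(\alpha)}(i)\quad\text{for all large $i$ such that }H_\alpha(i)<\theta^+.
\end{equation}

\begin{claim}\label{smallsets}
Let $S$ be a set of fewer than $\theta$ ordinals, and for a function $u$ on $\sigma$ let $Y(u):=\{(i,\gamma)\in\sigma\times S\mid\gamma\leq u(i)\}$. Then $\seq{Y(H_\alpha)\mid\alpha<\lambda}$ stabilises.
\end{claim}
\begin{proof}
Otherwise its terms are pairwise different modulo $=^*$ on a club, whose elements we may take to be closed under $c$. Take $\seq{\delta_\nu\mid\nu\leq\theta}$ in this club as in (iii). For $\nu<\theta$ let $u_\nu:=h_{\delta_\nu,\delta_\theta}$, so that $u_\nu=^*H_{\delta_\nu}$. If $\nu<\nu'<\theta$, then $u_\nu\leq u_{\nu'}$ everywhere. So $\seq{Y(u_\nu)\mid\nu<\theta}$ is strictly increasing under inclusion. This is impossible, as $|\sigma\times S|<\theta$.
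\end{proof}

Applying the claim to $S=\{\theta^+\}$, we find an unbounded $I\s\sigma$ such that, for every $\alpha$, we have $H_\alpha(i)<\theta^+$ for all large $i\in I$. From now on we restrict all functions to $I$. By \eqref{strict}, $H_\alpha<^*H_{c(\alpha)}$. Since $\sigma<\theta^+<\lambda$, some constant $\gamma^*<\theta^+$ is $<^*$-above unboundedly many of the $H_\alpha$, and hence above all of them. After changing each function on a bounded set, we may assume that $H_\alpha:I\to\gamma^*$.

What remains is Shelah's construction of an exact upper bound (compare \cite[\S2]{abrahammagidor}). Call $S$ \emph{admissible} if $\gamma^*\in S\s\gamma^*+1$ and $|S|<\theta$. For such an $S$, let
$$H^S_\alpha(i):=\min(S\setminus H_\alpha(i)).$$
By Claim~\ref{smallsets}, applied to $\{\gamma+1\mid\gamma\in S\}$, the sequence $\seq{H^S_\alpha\mid\alpha<\lambda}$ stabilises. Let $g_S$ be its eventual value. It is a $\leq^*$-upper bound of the $H_\alpha$, and $g_S\leq^*u$ for every upper bound $u$ with $\im(u)\s S$.

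There is an admissible $S$ of size at most $\sigma$ such that $g_{S'}=^*g_S$ for every admissible $S'\supseteq S$ of size at most $\sigma$. If not, we could build an increasing sequence $\seq{S_\nu\mid\nu<\sigma^+}$ of such sets with $g_{S_{\nu+1}}\neq^*g_{S_\nu}$. For large enough $\alpha$ we would have $g_{S_\nu}=^*H_\alpha^{S_\nu}$ for all $\nu$. But $H_\alpha^{S_\nu}$ is everywhere non-increasing in $\nu$, and so is eventually constant.

Fix such an $S$ and let $g:=g_S$. For any upper bound $u:I\to\gamma^*+1$ we have $g=^*g_{S\cup\im(u)}\leq^*u$. Therefore $g_{S'}=^*g$ for \emph{every} admissible $S'\supseteq S$. So for each such $S'$ there is an $\alpha$ with
\begin{equation}\label{gap}
S'\cap[H_\alpha(i),g(i))=\emptyset\quad\text{for all large }i\in I.
\end{equation}

This has two consequences. First, if $u<^*g$, then $u<^*H_\alpha$ for some $\alpha$, as we see by putting the values of $u$ below $\gamma^*$ into $S'$. Second, for each $\tau<\theta$ the set $\{i\in I\mid\cf(g(i))\leq\tau\}$ is bounded. Indeed, we can put into $S'$ a cofinal subset of $g(i)$ for each $i$ in this set, and then use \eqref{gap} together with $H_\alpha<^*g$.

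Let $\lambda_i:=\cf(g(i))$. As $g(i)<\theta^+$ and $\theta$ is singular, $\lambda_i<\theta$. Shrink $I$ to an unbounded set on which the $\lambda_i$ are infinite and strictly increasing. They are cofinal in $\theta$. Let $C_i$ be cofinal in $g(i)$ of order type $\lambda_i$. Each member of $\prod_{i\in I}C_i$ is $<^*$-below some $H_\alpha$, and each $H_\alpha$ is $<^*$-below some member of this product. So the product has a cofinal chain of length $\lambda$.
\end{proof}

\section{\texorpdfstring{The space $(\fsp\kappa\kappa,<_\theta)$}{The weak ordering}}\label{sectionweak}

\begin{theorem}\label{main}
Let $\theta$ be singular and $\lambda>\theta^+$ regular. If there is a chain of length $\lambda$ in $(\fsp{\theta^+}{\theta^+},<_\theta)$, then $\theta$ carries a scale of length $\lambda$.
\end{theorem}
\begin{proof}
Let $\kappa:=\theta^+$ and $\sigma:=\cf(\theta)$, and let $\seq{f_\alpha\mid\alpha<\lambda}$ be the chain. Fix an increasing sequence $\seq{\theta_i\mid i<\sigma}$ of infinite cardinals cofinal in $\theta$. For each $\eta<\kappa$, write $\eta\times\eta=\bigcup_{j<\sigma}Q_{\eta,j}$ with $|Q_{\eta,j}|<\theta$. For $\epsilon<\kappa$, let
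$$\mathcal Q_\epsilon:=\{Q_{\eta,j}\setminus(\epsilon'\times\kappa)\mid \eta<\kappa,\ j<\sigma,\ \epsilon\leq\epsilon'<\kappa\}.$$
These families have size at most $\kappa$ and decrease with $\epsilon$. Each $Q\in\mathcal Q_\epsilon$ satisfies $|Q|<\theta$ and $\dom(Q)\cap\epsilon=\emptyset$.

For $\alpha,\beta<\lambda$ and $\epsilon<\kappa$, define
$$A^{\alpha,\epsilon}_\beta:=\{(i,Q)\in\sigma\times\mathcal Q_\epsilon\mid |J_Q(\alpha,\beta)|\geq\theta_i\}.$$
We shall find $\alpha$ and $\epsilon$ for which Lemma~\ref{scalelemma} applies to $\seq{A^{\alpha,\epsilon}_\beta\mid\beta<\lambda}$.

Let $\beta<\beta'$. By Lemma~\ref{crossing}(i), $J_Q(\alpha,\beta)\s J_Q(\alpha,\beta')\cup E(\beta,\beta')$. So we have $A^{\alpha,\epsilon}_\beta(i)\s A^{\alpha,\epsilon}_{\beta'}(i)$ whenever $\theta_i>|E(\beta,\beta')|$, and hypothesis (i) of Lemma~\ref{scalelemma} always holds. Moreover,
\begin{equation}\label{exact}
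E(\beta,\beta')\s\epsilon\implies A^{\alpha,\epsilon}_\beta\s A^{\alpha,\epsilon}_{\beta'}.
\end{equation}

\begin{claim}
There is an $\alpha<\lambda$ such that hypothesis (ii) holds for every $\epsilon<\kappa$.
\end{claim}
\begin{proof}
Suppose not. Then for each $\alpha$ there are $\epsilon(\alpha)<\kappa$ and $c(\alpha)<\lambda$ such that
\begin{equation}\label{stable}
A^{\alpha,\epsilon(\alpha)}_\beta\s^*A^{\alpha,\epsilon(\alpha)}_{c(\alpha)}\quad\text{for all }\beta<\lambda.
\end{equation}
We may take $c(\alpha)>\alpha$. Choose $\seq{\alpha_\nu\mid\nu<\kappa}$ with $c(\alpha_\nu)\leq\alpha_{\nu'}$ for $\nu<\nu'$, and let $\delta<\lambda$ be above all the $\alpha_\nu$. For each $\nu<\kappa$, use \eqref{stable} to pick $i_\nu<\sigma$ such that
$$|E(\alpha_\nu,\delta)|<\theta_{i_\nu}\quad\text{and}\quad A^{\alpha_\nu,\epsilon(\alpha_\nu)}_{\delta+1}(i_\nu)\s A^{\alpha_\nu,\epsilon(\alpha_\nu)}_{c(\alpha_\nu)}(i_\nu).$$
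Fix $\Gamma\in[\kappa]^\theta$ on which $i_\nu$ has a constant value $i$. As $|\Gamma|<\kappa$, there is an $\epsilon<\kappa$ such that $\epsilon(\alpha_\nu)\leq\epsilon$ for all $\nu\in\Gamma$, and $E(c(\alpha_\nu),\alpha_{\nu'})\s\epsilon$ for all $\nu<\nu'$ in $\Gamma$.

Since $f_\delta<_\theta f_{\delta+1}$, there is a set $X\s\kappa\setminus\epsilon$ of size $\theta$ on which $f_\delta<f_{\delta+1}$. The graph of $f_\delta\restriction X$ is contained in $\eta\times\eta$ for some $\eta<\kappa$. As $\sigma\cdot\theta_i<\theta$, some $Q_{\eta,j}$ contains at least $\theta_i$ of its points. So $Q:=Q_{\eta,j}\setminus(\epsilon\times\kappa)$ belongs to $\mathcal Q_\epsilon$, and $|J_Q(\delta,\delta+1)|\geq\theta_i$.

Let $\nu\in\Gamma$. By Lemma~\ref{crossing}(i),
$$J_Q(\delta,\delta+1)\s J_Q(\alpha_\nu,\delta+1)\cup E(\alpha_\nu,\delta),$$
and so $Q\in A^{\alpha_\nu,\epsilon(\alpha_\nu)}_{\delta+1}(i)$. By the choice of $i_\nu$, it follows that $J_Q(\alpha_\nu,c(\alpha_\nu))\neq\emptyset$. Now Lemma~\ref{crossing}(iii) gives $\theta=|\Gamma|\leq|Q|<\theta$, a contradiction.
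\end{proof}

\begin{claim}
There is an $\epsilon<\kappa$ such that hypothesis (iii) holds for every $\alpha<\lambda$.
\end{claim}
\begin{proof}
By \eqref{exact}, it is enough to find an $\epsilon$ such that every club of $\lambda$ has a subset $Z$ of order type $\theta+1$ with $E(\beta,\beta')\s\epsilon$ for all $\beta<\beta'$ in $Z$. Suppose that for each $\epsilon<\kappa$ some club $D_\epsilon$ has no such subset. Let $Z$ consist of the first $\theta+1$ elements of the club $\bigcap_{\epsilon<\kappa}D_\epsilon$. The union of the sets $E(\beta,\beta')$, for $\beta<\beta'$ in $Z$, has size at most $\theta$. So it is contained in some $\epsilon<\kappa$, contrary to the choice of $D_\epsilon$.
\end{proof}

With $\alpha$ from the first claim and $\epsilon$ from the second, Lemma~\ref{scalelemma} gives the scale.
\end{proof}

The following corollary completes the proof of Theorem A.

\begin{corollary}\label{ppbound}
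Let $\theta$ be singular. Then $(\fsp{\theta^+}{\theta^+},<_\theta)$ has no chain of length $\pp(\theta)^+$. For $\theta=\aleph_\omega$, it has no chain of length $\aleph_{\omega_4}$.
\end{corollary}
\begin{proof}
As $\pp(\theta)\geq\theta^+$, Theorem~\ref{main} applies to $\lambda=\pp(\theta)^+$. The second statement follows from Shelah's theorem that $\pp(\aleph_\omega)<\aleph_{\omega_4}$ \cite[Chapter IX]{shelah94}.
\end{proof}

For Theorem C(i) it remains to treat $\theta^+<\kappa$. Here the argument is that of \cite{shelah} and \cite[Theorem 3.3]{inamdar}. We apply it to graphs of functions, which removes the need for assumptions on $\cf(\kappa)$.

\begin{proposition}\label{sshgap}
Assume SSH and $\theta^+<\kappa$. Then $(\fsp\kappa\kappa,<_\theta)$ has no chain of length $\kappa^+$.
\end{proposition}
\begin{proof}
Let $\rho:=\theta^{++}\leq\kappa$. There is a family $\mathcal P\s[\kappa\times\kappa]^\rho$ of size at most $\kappa$ such that every subset of $\kappa\times\kappa$ of size $\kappa$ has $\rho$ points in some member of $\mathcal P$. This is trivial if $\kappa=\rho$. If $\kappa>\rho$, well-order $\kappa\times\kappa$ in type $\kappa$. A set of size $\kappa$ has $\rho$ points in a proper initial segment, and SSH implies that $\cof([\chi]^\rho,\s)\leq\chi^+\leq\kappa$ for all cardinals $\chi\in[\rho,\kappa)$ \cite[Theorem 6.3]{she420}.

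For each $P\in\mathcal P$ with $|\dom(P)|=\rho$, well-order $\dom(P)$ in type $\rho$ and fix a cofinal family $\mathcal C_P\s[P]^\theta$ of size $\rho$. Let $\mathcal Q$ consist of all sets $C\cap(X\times\kappa)$ where, for such a $P$, $C\in\mathcal C_P$ and $X$ is a final segment of $\dom(P)$. Then $|\mathcal Q|\leq\kappa$. If $G\s\kappa\times\kappa$ is a function of size $\kappa$ and $U\in[\kappa]^{\leq\theta^+}$, then some $Q\in\mathcal Q$ satisfies $|Q\cap G|=\theta$ and $\dom(Q)\cap U=\emptyset$.

Suppose that $\seq{f_\alpha\mid\alpha<\kappa^+}$ is a chain. For $Q\in\mathcal Q$, declare $\alpha\leq\beta$ to be $Q$-equivalent if $|J_Q(\alpha,\beta)|<\theta$. By Lemma~\ref{crossing}(i) and (ii), this defines a convex equivalence relation. By Lemma~\ref{convex}, there is a club $D\s\kappa^+$ whose elements are, for each $Q\in\mathcal Q$, either all $Q$-equivalent or pairwise $Q$-inequivalent. Let $\seq{\delta_\nu\mid\nu<\theta^+}$ be increasing in $D$. Choose $Q$ as above for
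$$G:=f_{\delta_0}\restriction\{\xi\mid f_{\delta_0}(\xi)<f_{\delta_1}(\xi)\}\quad\text{and}\quad U:=\bigcup_{\nu<\nu'<\theta^+}E(\delta_\nu,\delta_{\nu'}).$$
Then $\delta_0$ and $\delta_1$ are $Q$-inequivalent. Hence $J_Q(\delta_\nu,\delta_{\nu+1})\neq\emptyset$ for all $\nu<\theta^+$. As $|Q|=\theta$, this contradicts Lemma~\ref{crossing}(iii).
\end{proof}

Theorem C(i) follows from Corollary~\ref{ppbound} and Proposition~\ref{sshgap}.

\section{\texorpdfstring{The space $(\fsp{\theta^+}{\theta^+},\ll_\theta)$}{The strict ordering}}\label{sectionstrong}
We add a chain while $\theta$ is supercompact, and then make $\theta$ singular. To retain supercompactness, we need a directed closed version of Koszmider's forcing.

\subsection{A directed closed forcing}

\begin{theorem}\label{regular}
Suppose that $\theta^{<\theta}=\theta$, $2^\theta=\theta^+$ and $2^{\theta^+}=\theta^{++}$. There is a ${<}\theta$-directed closed, $\theta^{++}$-cc forcing of size $\theta^{++}$ which preserves $\theta^+$ and adds a chain of length $\theta^{++}$ to $(\fsp{\theta^+}{\theta^+},\ll_\theta)$.
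\end{theorem}

As in \cite{koszmiderfunctions} and in the presentation of Veli\v ckovi\'c and Venturi \cite{velickovic}, which follows Mitchell, a side condition $M$ promises that the functions indexed in $M$ increase at every coordinate from $M\cap\theta^+$ on. Our requirement on pairs of models is in the spirit of Krueger's adequate sets \cite{krueger}. In place of the distance functions of \cite{velickovic}, we let a condition specify the values on all of $M$.

Let $\kappa:=\theta^+$ and $\lambda:=\theta^{++}$, and fix a well-ordering $\lhd$ of $H_\lambda$. A \emph{model} is an $M\prec(H_\lambda,\in,\lhd)$ with $|M|=\theta$, $\theta\s M$ and ${}^{<\theta}M\s M$. Its \emph{height} is the ordinal $\delta_M:=M\cap\kappa$. We write $Z_M:=M\cap\lambda$, and $\bar M$ for the transitive collapse of $M$. For a set of ordinals $Y$, let $e_Y$ be its increasing enumeration.

If $A\in M$ and $|A|\leq\theta$, then $A\s M$. If $A$ is moreover a set of ordinals, then all its initial segments are in $M$.

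\begin{definition}
Models $M$ and $N$ with $\delta_M\leq\delta_N$ are \emph{aligned} if either
\begin{enumerate}
\item $\delta_M<\delta_N$, and both $\bar M$ and $Z_M\cap N$ belong to $N$; or
\item $\delta_M=\delta_N$ and $\sup(Z_M\cap Z_N)\notin M\cup N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{models}
Let $M$ and $N$ be models with $\delta_M\leq\delta_N$, and let $A\in M\cap[\lambda]^{\leq\theta}$.
\begin{enumerate}
\item $M\cap H_\kappa\s N$, and $Z_M\cap N$ is an initial segment of $Z_M$ with no maximum.
\item If $M$ and $N$ are aligned, then $A\cap N\in N$.
\item If $F:Z_M\to\kappa$ is strictly increasing and $\bar M,F[Z_M]\in N$, then $F[A]\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y\in M\cap N$ and $0<|y|\leq\kappa$, then the $\lhd$-least surjection from $\kappa$ to $y$ lies in both models, so $y\cap M\s N$. Taking $y=H_\kappa$ and $y\in Z_M\cap N$ gives (i).

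For (ii), let $\eta:=\sup(Z_M\cap N)$, so that $Z_M\cap N=Z_M\cap\eta$. We have $\eta\notin M$: for equal heights this is the definition, and otherwise it holds because $\eta\in N$. The set $A\cap N=A\cap\eta$ is an initial segment of $A$, so it is in $M$. Its supremum $\alpha$ is therefore in $Z_M\cap\eta\s N$. Now apply the first paragraph to $y=[\alpha+1]^{\leq\theta}$, which has size at most $\kappa^\theta=\kappa$.

For (iii), the collapse of $A$ is $\bar A:=e_{Z_M}^{-1}[A]\in\bar M\s N$, and $F[A]=e_{F[Z_M]}[\bar A]$.
\end{proof}

\begin{definition}
A condition in $\po$ is a tuple $p=(a,b,\cm,\seq{F_\xi\mid\xi\in b})$ as follows. For $\xi<\kappa$, the \emph{$\xi$-pieces} of $p$ are $a$ and the sets $Z_M$ with $M\in\cm$ and $\delta_M\leq\xi$.
\begin{enumerate}[label=(P\arabic*)]
\item $a\in[\lambda]^{<\theta}$, $b\in[\kappa]^{<\theta}$, and $\cm$ is a set of fewer than $\theta$ pairwise aligned models.
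\item For $\xi\in b$, the function $F_\xi$ maps the union of the $\xi$-pieces into $\kappa$. It is strictly increasing on $Z_M$ whenever $M\in\cm$ and $\delta_M\leq\xi$.
\item If $\xi\in b$, $N\in\cm$ and $\xi<\delta_N$, then $F_\xi[Y]\in N$ for every $\xi$-piece $Y$.
\end{enumerate}
We let $q\leq p$ if $a^p\s a^q$, $b^p\s b^q$, $\cm^p\s\cm^q$, $F^p_\xi\s F^q_\xi$ for all $\xi\in b^p$, and $F^q_\xi$ is strictly increasing on $a^p$ for all $\xi\in b^q\setminus b^p$.
\end{definition}

This is a partial order contained in $H_\lambda$, and $|H_\lambda|=\lambda$. The componentwise union of a directed set of fewer than $\theta$ conditions is a lower bound for it. Here (P3) for the piece $a$ uses the closure of models under ${<}\theta$-sequences.

The sets $F_\xi[Y]$ and $\bar M$ lie in $H_\kappa$. So by Lemma~\ref{models}(i), if such a set belongs to one model, then it belongs to every model of the same or greater height. We use this freely.

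\begin{lemma}\label{retraction}
Let $(a,b,\cm,\seq{F_\xi\mid\xi\in b})\in\po$ and $N\in\cm$. Let
$$\mathcal L:=\{a\}\cup\{Z_M\mid M\in\cm,\ \delta_M<\delta_N\}\quad\text{and}\quad L:=\textstyle\bigcup\mathcal L.$$
\begin{enumerate}
\item There is a map $\pi:L\to Z_N$ which is the identity on $L\cap N$, and such that for each $Y\in\mathcal L$, $\pi$ is strictly increasing on $Y$ and $\pi[Y]\in N$.
\item $F_\xi\restriction N\in N$ for every $\xi\in b\cap\delta_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $Y,Y'\in\mathcal L$, we claim that $N$ contains
$$\otp(Y),\qquad Y\cap N,\qquad u_Y:=e_Y^{-1}[Y\cap N],\qquad v_{Y,Y'}:=e_Y^{-1}[Y\cap Y'].$$
For $Y=a$, these are subsets of $N$ of size less than $\theta$. Let $Y=Z_M$. By alignment $\bar M$ and $Y\cap N$ are in $N$, and so $\otp(Y)<\delta_N$. The set $Y\cap N$ is an initial segment of $Y$, while $Y\cap Y'$ is an initial segment of $Y$ or an element of $M$. So each of $u_Y$ and $v_{Y,Y'}$ is an ordinal at most $\otp(Y)$ or an element of $\bar M$. The claim follows.

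Index $\mathcal L$ by an ordinal below $\theta$, so that the whole array of these parameters lies in $N$. Consider the statement that there are strictly increasing maps $e'_Y:\otp(Y)\to\lambda$ with
$$e'_Y[u_Y]=Y\cap N\quad\text{and}\quad e'_Y[v_{Y,Y'}]=e'_{Y'}[v_{Y',Y}]\qquad(Y,Y'\in\mathcal L).$$
It holds in $H_\lambda$, as the maps $e_Y$ show, so there are such maps in $N$. Let $\pi:=\bigcup_{Y\in\mathcal L}e'_Y\circ e_Y^{-1}$. As isomorphisms between well-orders are unique, $\pi$ is a function and fixes $L\cap N$ pointwise.

(ii) The restriction of $F_\xi$ to $a\cap N$ is a subset of $N$ of size less than $\theta$. If $Z_M$ is a $\xi$-piece, then the restriction to $Z_M\cap N\in N$ is the isomorphism onto an initial segment of $F_\xi[Z_M]\in N$. So $F_\xi\restriction N$ is a union of fewer than $\theta$ elements of $N$.
\end{proof}

\begin{lemma}\label{density}
For all $\alpha<\lambda$ and $\xi<\kappa$, the set of $p$ with $\alpha\in a^p$ and $\xi\in b^p$ is dense.
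\end{lemma}
\begin{proof}
To add $\alpha$ to $a$, give it the value $0$ under each function of the condition which is not yet defined at $\alpha$.

Suppose that $\xi\notin b$. If no model in $\cm$ has height above $\xi$, let $F_\xi$ be the collapse of the union of the $\xi$-pieces onto its order type. Otherwise take $N\in\cm$ of least height above $\xi$, and apply Lemma~\ref{retraction}. Then $\mathcal L$ is the set of $\xi$-pieces and $R:=\pi[L]\in N$. Put $F_\xi:=e_R^{-1}\circ\pi$, so that $F_\xi[Y]\in N$ for all $Y\in\mathcal L$. In either case $F_\xi$ is strictly increasing on every $\xi$-piece, including $a$, and we obtain an extension.
\end{proof}

Let $\chi$ be a sufficiently large regular cardinal, and let $N^*\prec H_\chi$ contain $\po$ and $\lhd$. Call $N^*$ \emph{small} if $N^*\cap H_\lambda$ is a model. Call it \emph{large} if $|N^*|=\kappa$, $\kappa\s N^*$ and ${}^\theta N^*\s N^*$. By our cardinal arithmetic, each element of $H_\chi$ belongs to structures of both kinds.

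\begin{lemma}\label{amalgamation}
Let $N^*$ be small or large, and $N:=N^*\cap H_\lambda$. Let $\mathcal D\in N^*$ be a subset of $\po$, and $q\in\mathcal D$. If $N^*$ is small, assume that $N\in\cm^q$. Then $q$ is compatible with some $r\in\mathcal D\cap N^*$.
\end{lemma}
\begin{proof}
Write $q=(a,b,\cm,\seq{F_\xi\mid\xi\in b})$ and $\delta:=N\cap\kappa$. Let $\seq{M_i\mid i<\iota}$, with $\iota<\theta$, list the members of $\cm$ of height below $\delta$, and put $W_i:=Z_{M_i}\cap N$. In the small case, take $\mathcal L$, $L$ and $\pi$ from Lemma~\ref{retraction}. Let $T$ consist of
\begin{itemize}
\item $\delta_{M_i}$, $\bar M_i$ and $W_i$, for $i<\iota$;
\item $F_\xi[Y]$, for $\xi\in b\cap\delta$ and $Y$ a $\xi$-piece of $q$;
\item in the small case, $\pi[Y]$ for $Y\in\mathcal L$.
\end{itemize}
All these objects belong to $N$, as do the functions $F_\xi\restriction N$ for $\xi\in b\cap\delta$. In the large case this holds because $H_\kappa\s N$ and ${}^\theta N\s N$. There are fewer than $\theta$ of them, so the sequences listing them are in $N$ too.

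By elementarity, $N^*$ contains a condition $r\in\mathcal D$, a structure $N'\prec H_\lambda$ and a sequence $\seq{M'_i\mid i<\iota}$ with the following properties, where $\delta':=N'\cap\kappa$.
\begin{enumerate}[label=(R\arabic*)]
\item $T\s N'$. In the small case $N'\in\cm^r$, and in the large case $|N'|=\kappa=\delta'$.
\item The $M'_i$ are the members of $\cm^r$ of height below $\delta'$. They satisfy $\delta_{M'_i}=\delta_{M_i}$, $\bar M'_i=\bar M_i$ and $Z_{M'_i}\cap N'=W_i$.
\item $b^r\cap\delta'=b\cap\delta$, and $F_\xi\restriction N\s F^r_\xi$ for each $\xi$ in this set.
\end{enumerate}
Indeed, $q$, $N$ and $\seq{M_i\mid i<\iota}$ have these properties. Note that $N'\s N$, that $r\in N$, and that the models of $r$ are subsets of $N$. In both cases $W_i$ is an initial segment of $Z_{M_i}$ and of $Z_{M'_i}$.

\begin{claim}
Every $M\in\cm$ is aligned with every $K\in\cm^r$.
\end{claim}
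\begin{proof}
The first two cases occur only when $N^*$ is small.

\emph{Case 1: $\delta_M\geq\delta$.} Then $\delta_K<\delta_M$ and $\bar K\in N\cap H_\kappa\s M$. As $Z_K\in N$, Lemma~\ref{models}(ii) for $N$ and $M$ gives $Z_K\cap M\in M$.

\emph{Case 2: $M=M_i$ and $\delta_K\geq\delta'$.} Then $\delta_M<\delta_K$ and $\bar M\in N'\cap H_\kappa\s K$. As $W_i\in N'$, Lemma~\ref{models}(ii) for $N'$ and $K$ gives $Z_M\cap K=W_i\cap K\in K$.

\emph{Case 3: $M=M_i$ and $K=M'_j$.} Since $K\s N$ and $W_i\s N'$, we have
$$W:=Z_M\cap Z_K=W_i\cap W_j.$$
This is an initial segment of both $Z_{M_i}\cap Z_{M_j}$ and $Z_{M'_i}\cap Z_{M'_j}$. If $\delta_K<\delta_M$, then $M_i$ contains $\bar M_j=\bar K$ and $Z_{M_i}\cap Z_{M_j}$, and hence $W$. If $\delta_M<\delta_K$, argue in the same way with $M'_i$ and $M'_j$.

Suppose that the heights are equal, and let $\eta:=\sup(W)$. Then $\eta\in N'\s N$ and $\eta\notin W$. If $\eta\in M_i$, then $\eta\in W_i\setminus W_j$, so $\eta\notin M_j$. The initial segment $Z_{M_i}\cap Z_{M_j}$ of $Z_{M_i}$ then includes $W$ and omits $\eta$, so its supremum is $\eta\in M_i$. This contradicts the alignment of $M_i$ and $M_j$. Symmetrically, $\eta\notin M'_j$.
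\end{proof}

We define a common extension $s$ with $a^s:=a\cup a^r$, $b^s:=b\cup b^r$ and $\cm^s:=\cm\cup\cm^r$. There are three kinds of coordinates $\xi\in b^s$, of which the last two occur only when $N^*$ is small. It is enough to check (P3) for the $\xi$-pieces of $q$ and of $r$ separately.

\emph{Suppose that $\xi\in b\cap\delta$.} Let $F^s_\xi:=F_\xi\cup F^r_\xi$. This is a function by (R3), since $\dom(F^r_\xi)\s N$, and it satisfies (P2). If $Y$ is a $\xi$-piece of $q$, then $F_\xi[Y]$ belongs to $N'$ and to each $M_i$ of height above $\xi$. So it belongs to each model of $r$ of height above $\xi$. If $Y$ is a $\xi$-piece of $r$, then $F^r_\xi[Y]$ belongs to $N$ and to each $M'_i$ of height above $\xi$. So it belongs to each model of $q$ of height above $\xi$. This gives (P3).

\emph{Suppose that $\xi\in b\setminus\delta$.} Let $F^s_\xi:=F_\xi$. The $\xi$-pieces of $r$ are elements of $N$ and subsets of $Z_N$, on which $F_\xi$ is defined and strictly increasing. So (P2) holds and $F^s_\xi$ is strictly increasing on $a^r$. Any model of $s$ of height above $\xi$ is in $\cm$, and contains $\bar N$ and $F_\xi[Z_N]$. Thus (P3) follows from Lemma~\ref{models}(iii).

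\emph{Suppose that $\xi\in b^r\setminus\delta'$.} Then $\delta'\leq\xi<\delta$, so $\mathcal L$ is the set of $\xi$-pieces of $q$. For $Y\in\mathcal L$, the set $\pi[Y]$ is an element of $N'$ and a subset of $Z_{N'}$, on which $F^r_\xi$ is defined and strictly increasing. Let
$$F^s_\xi:=F^r_\xi\cup(F^r_\xi\circ\pi).$$
This is a function, because $\dom(F^r_\xi)\s N$ and $\pi$ is the identity on $L\cap N$. It satisfies (P2) and is strictly increasing on $a$. By Lemma~\ref{models}(iii), applied to $N'$, the sets $F^r_\xi[\pi[Y]]$ belong to each model of $r$ of height above $\xi$. The images of all the $\xi$-pieces belong to $N$, and hence to each model of $q$ of height above $\xi$. This gives (P3).

So $s$ is a condition, and it extends both $q$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
If $\mathcal D$ is an antichain and $N^*$ is large with $\mathcal D\in N^*$, then $\mathcal D\s N^*$ by Lemma~\ref{amalgamation}. So $\po$ is $\lambda$-cc.

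Suppose that $p$ forces $\dot g$ to be a function from $\theta$ to $\kappa$. Take a small $N^*$ containing $p$ and $\dot g$, and let $N:=N^*\cap H_\lambda$. Adding $N$ to $\cm^p$ gives a condition $p^+\leq p$, since $p\in N$ and $b^p\s\delta_N$. If $q\leq p^+$ decides $\dot g(\nu)$, then by Lemma~\ref{amalgamation} it is compatible with a condition in $N^*$ which also decides $\dot g(\nu)$. Hence $p^+$ forces $\im(\dot g)\s\delta_N$, and $\kappa$ is preserved.

Given a generic filter $G$, let $f_\alpha(\xi):=F^p_\xi(\alpha)$ for any $p\in G$ with $\alpha\in a^p$ and $\xi\in b^p$. By Lemma~\ref{density}, $f_\alpha\in\fsp\kappa\kappa$. If $p\in G$ and $\alpha<\beta$ are in $a^p$, then $f_\alpha(\xi)<f_\beta(\xi)$ for all $\xi\notin b^p$. So $f_\alpha\ll_\theta f_\beta$.
\end{proof}

The forcing preserves all cofinalities. This gives one direction of Theorem C(ii). The other follows from Theorem C(i), since SSH holds in every generic extension of $L$.

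\subsection{\texorpdfstring{Making $\theta$ singular}{Making the cardinal singular}}
The next lemma uses Prikry forcing with interleaved collapses, which goes back to Magidor \cite{magidor}. The collapses are guided by a filter obtained from supercompactness, an idea of Foreman and Woodin \cite{foremanwoodin}. We include a proof of the form that we need.

\begin{lemma}\label{collapse}
Suppose that $\theta$ is supercompact and $2^\theta\leq\theta^{++}$. There is a $\theta^+$-cc forcing of size at most $2^\theta$ which makes $\theta=\aleph_\omega$ and keeps it a strong limit.
\end{lemma}
\begin{proof}
Let $X$ be the set of pairs $(\alpha,c)$ with $\alpha<\theta$ inaccessible and $c\in\col(\alpha^{+3},{<}\theta)$. Call $A\s X$ \emph{open} if it is closed under extending $c$. For open $A$, let $A^\perp$ be the open set of those $(\alpha,c)\in X$ for which no extension $d$ of $c$ has $(\alpha,d)\in A$.

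Let $j:V\to M$ witness that $\theta$ is $\theta^{++}$-supercompact. The forcing $\col(\theta^{+3},{<}j(\theta))^M$ is closed under descending sequences of length at most $2^\theta$. So it contains a $c^*$ such that $(\theta,c^*)\in j(A\cup A^\perp)$ for all open $A$. Let $\mathcal F$ be the family of open $A$ with $(\theta,c^*)\in j(A)$. For each open $A$, it contains $A$ or $A^\perp$. Its members contain pairs with arbitrarily large $\alpha$. It is closed under intersections of fewer than $\theta$ sets, and under diagonal intersections
$$\triangle_t A_t:=\{(\alpha,c)\in X\mid(\alpha,c)\in A_t\text{ for all indices }t\in V_\alpha\}$$
of families indexed by subsets of $V_\theta$.

A \emph{stem} is a sequence $s=\seq{(\alpha_k,c_k)\mid k\leq n}$ such that $\alpha_0<\theta$ is an infinite regular cardinal, $c_0\in\col(\alpha_0^{+3},{<}\theta)$, and for $0<k\leq n$ we have $(\alpha_k,c_k)\in X$ and $s\restriction k\in V_{\alpha_k}$. Let $\mathbb Q$ consist of the pairs $(s,A)$ with $s$ a stem and $A\in\mathcal F$. Put $(t,B)\leq(s,A)$ if $B\s A$ and $t$ arises from $s$ by extending the $c_k$ and appending members of $A$. The extension is \emph{direct} if nothing is appended. Conditions with the same stem are compatible, so $\mathbb Q$ is $\theta^+$-cc.

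\begin{claim}
Every statement $\varphi$ of the forcing language is decided by a direct extension of any given condition $(s,A)$.
\end{claim}
\begin{proof}
Write $\varphi^0:=\varphi$ and $\varphi^1:=\neg\varphi$. For each stem $t$, choose $A_t\in\mathcal F$ so that $(t,A_t)$ decides $\varphi$ if any condition with stem $t$ does. For $\ell<2$, let $Y^\ell_t$ be the open set of those $y\in X$ such that some condition with stem $t^\frown y$ forces $\varphi^\ell$. Let $B^\ell_t$ be whichever of $Y^\ell_t$ and $(Y^\ell_t)^\perp$ is in $\mathcal F$, and put
$$A^*:=A\cap\triangle_t(A_t\cap B^0_t\cap B^1_t).$$
Every extension of $(t,A^*)$ is compatible with $(t,A_t)$. So if some condition with stem $t$ forces $\varphi^\ell$, then $(t,A^*)$ does.

Take an extension of $(s,A^*)$ which decides $\varphi$ and whose stem is as short as possible. Say it forces $\varphi^\ell$. If it is not direct, write its stem as $t^\frown y$. Then $y\in Y^\ell_t\cap B^\ell_t$, so $B^\ell_t=Y^\ell_t$. Every non-direct extension of $(t,A^*)$ therefore extends $(t^\frown y',A^*)$ for some $y'\in Y^\ell_t$, and so forces $\varphi^\ell$. Such extensions are dense below $(t,A^*)$. Thus $(t,A^*)$ forces $\varphi^\ell$, contradicting minimality.
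\end{proof}

Force below a condition with $\alpha_0=\omega$. The generic sequence $\seq{\alpha_n\mid n<\omega}$ is cofinal in $\theta$. Let $n>0$. Below a condition whose stem ends at $\alpha_n$, the forcing is the product of a cone in
$$\mathbb L_n:=\prod_{k<n}\col(\alpha_k^{+3},{<}\alpha_{k+1})$$
and a cone in $\mathbb Q$ whose stems begin with $\alpha_n$. In the second factor, descending sequences of direct extensions of length at most $\alpha_n$ have direct lower bounds. By the claim, this factor adds no subsets of $\alpha_n$. Since $|\mathbb L_n|=\alpha_n$, every subset of $\alpha_n$ in the final model lies in the extension by $\mathbb L_n$.

Now $\mathbb L_n$ is $\alpha_n$-cc and leaves only finitely many infinite cardinals below $\alpha_n$. So $\alpha_n$ remains a cardinal, $\alpha_n<\aleph_\omega$, and $2^{\alpha_n}<\theta$. The lemma follows.
\end{proof}

The first clause of our last result is Theorem B.

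\begin{corollary}
Let $\theta$ be supercompact. For each of the following, there is a generic extension in which it holds and $(\fsp{\theta^+}{\theta^+},\ll_\theta)$ has a chain of length $\theta^{++}$:
\begin{enumerate}
\item $\theta=\aleph_\omega$ is a strong limit and $2^\theta=\theta^{++}$;
\item $\theta$ is a singular cardinal of cofinality $\sigma$, where $\sigma<\theta$ is any prescribed infinite regular cardinal.
\end{enumerate}
\end{corollary}
\begin{proof}
By Laver's preparation \cite{laver}, started above $\sigma$ in case (ii), we may assume that $\theta$ remains supercompact after any ${<}\theta$-directed closed forcing. Use such a forcing to arrange $2^\theta=\theta^+$ and $2^{\theta^+}=\theta^{++}$, and then apply Theorem~\ref{regular}. In the resulting model $\theta$ is supercompact, the chain exists, and counting names gives $2^\theta\leq\theta^{++}$. The chain remains as required in every further extension which preserves the cardinals $\theta$, $\theta^+$ and $\theta^{++}$.

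For (i), apply Lemma~\ref{collapse}. In the final model $2^\theta\leq\theta^{++}$ by counting names, and $2^\theta\geq\theta^{++}$ by Theorem~\ref{main}. For (ii), use Prikry forcing if $\sigma=\omega$, and otherwise Magidor's forcing \cite{magidorcof}. These change the cofinality of $\theta$ to $\sigma$ and preserve all cardinals.
\end{proof}

\end{document}
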